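\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Uniqueness and Maximality of Polyhedral Clinching Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For buyers with public budgets and polymatroid constraints, the polyhedral clinching auction is incentive compatible, individually rational, and Pareto optimal, and it never pays a buyer. We show that neither the mechanism nor the class of constraints can be replaced. First, for any number of buyers and any polymatroid, it is the only mechanism with these properties, up to a null set of inputs. Such a theorem was known for two buyers in a multi-unit auction (Dobzinski, Lavi, and Nisan, 2008). Second, a supply constraint admits a mechanism with these properties in every market that contains it if and only if it is a polymatroid. Both theorems hold for indivisible goods and for divisible goods. In the divisible case, uniqueness extends to all polytopes and to multi-dimensional valuations. As an application, we show that the randomized elicitation of private budgets, which is possible for one divisible good, is impossible for two goods and three buyers.
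\end{abstract}

\section{Introduction}
For buyers without budgets, efficient truthful auctions are well understood. The VCG mechanism works under every feasibility constraint, and by the theorems of Green and Laffont \cite{GL} and Holmstr\"om \cite{Ho}, it is essentially the only choice. With budgets, social welfare can no longer be maximized truthfully. The standard goal is then a budget-feasible mechanism with incentive compatibility (IC), individual rationality (IR), no positive transfers (NPT), and Pareto optimality (PO). We call such a mechanism \emph{desirable}.

Dobzinski et al.\ \cite{DLN} obtained a desirable multi-unit auction for public budgets by adapting the clinching auction of Ausubel \cite{Au}. It was extended to matching markets and ad slots \cite{FLSS,CLHS}, and then to all polymatroids, by Goel et al.\ \cite{GMP} for divisible goods and by Hirai and Sato \cite{HS} for indivisible goods. The resulting mechanism is the \emph{polyhedral clinching auction}.

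All of these mechanisms use clinching, and all of these constraints are polymatroids up to a change of units. This raises two questions.
\begin{itemize}
\item \emph{Is there any other desirable mechanism?} Dobzinski et al.\ \cite{DLN} proved that there is none for two buyers in a multi-unit auction. Their theorem is often quoted without this restriction, but we know of no proof for three or more buyers.
\item \emph{Can the theory be extended to a larger class of constraints?} Goel et al.\ \cite{GMP} asked which polyhedral constraints allow a desirable mechanism, and gave two-buyer examples that do not.
\end{itemize}
In this study, we answer the first question, and we answer the second for classes of constraints that allow further buyers and ordinary goods to join the market.

\subsubsection*{Our Contributions}
Our first result is a counterpart of the Green--Laffont--Holmstr\"om theorem for budgets. For any number of buyers and any polymatroid, every desirable mechanism has the same allocation and payments as the polyhedral clinching auction. For indivisible goods, this holds whenever the budgets and values are linearly independent over $\Q$ (Theorem~\ref{uniq-int}), and some such exception is necessary. For divisible goods, it holds for all budgets whenever the values are distinct (Theorem~\ref{uniq-div}). We assume no anonymity, continuity, or non-bossiness. In the divisible case, we prove more generally that every polytope admits essentially at most one desirable mechanism. This also covers multi-dimensional valuations over lotteries (Corollary~\ref{multi}).

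Our second result is that polymatroids form a maximal domain, in the sense in which gross substitutes do for Walrasian equilibrium \cite{GS}. Suppose that some goods are subject to a joint supply constraint $\Omega$, and that they are sold together with ordinary goods to buyers with public interest sets. A desirable mechanism exists in every such market if and only if $\Omega$ is a polymatroid (Theorem~\ref{max}). One ordinary good suffices for the impossibility in the indivisible case, and two in the divisible case. For example, an ad auction with three advertisers and three keywords can lose all desirable mechanisms when one click-through rate is perturbed by an arbitrarily small amount (Corollary~\ref{ads}).

Our third result concerns private budgets. Bhattacharya et al.\ \cite{BCMX} showed that, for one divisible good, budgets can be elicited by randomizing the payments of the clinching auction. We show that with two divisible goods and three buyers, no mechanism whose expected outcome is Pareto optimal can do so (Theorem~\ref{private}). We also remove the anonymity assumption from the impossibility theorem of \cite{DLN} for a divisible good.

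\subsubsection*{Our Techniques}
Let $v_i$, $B_i$, and $u_i$ be the value, the budget, and the utility of buyer $i$. Our starting point is that PO forces the allocation to maximize welfare subject to the caps $(B_i+u_i)/v_i$. On the other hand, IC says that the allocation of buyer $i$ is $\partial u_i/\partial v_i$. Together, these form a closed system of integral equations for the utilities. For divisible goods the system is Lipschitz, so the classical contraction argument of Picard applies.

For indivisible goods the system is discontinuous, and it can have several solutions. Here we use a descent. A disagreement between two mechanisms at one buyer leads to a disagreement at a lower profile, at a buyer with a higher value. In the limit, two buyers reach a budget threshold at the same price. We exclude this by an algebraic invariant: clinching preserves the linear independence of the remaining budgets over $\Q$.

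For maximality, we embed a failure of the greedy algorithm, or of the matroid exchange axiom, into a market whose outcome is forced. We then show that some buyer receives less when her value increases.

\subsubsection*{Other Related Works}
Impossibility results for public budgets and multi-dimensional valuations appear in \cite{FLSS,LM,DHS,CLHS}. In our impossibility results for public budgets, every buyer has a single private parameter. Goel et al.\ \cite{GMP} characterized Pareto optimal outcomes and analyzed two-buyer mechanisms, including the case of a single budget. Our Lemma~\ref{po} and our single-budget arguments are close to that analysis. For non-quasilinear preferences, Morimoto and Serizawa \cite{MS} proved a uniqueness theorem for unit-demand buyers, and Baisa \cite{Ba} constructed efficient two-buyer auctions by a fixed point argument. A differential description of clinching for one good is given in \cite{DLN,BCMX}.

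\subsubsection*{Organization of this paper}
Section~2 gives the model, and Section~3 collects what we need about clinching auctions. Sections~4 and~5 prove uniqueness and maximality, respectively. Section~6 treats private budgets, and Section~7 lists open problems.

\subsubsection*{Notation}
We write $x(S):=\sum_{i\in S}x_i$, and $e_i$ for the $i$-th unit vector. The vector $(t,v_{-i})$ is $v$ with $v_i$ replaced by $t$. For a monotone submodular function $f$ on $N$ with $f(\emptyset)=0$, the \emph{polymatroid} is $P(f):=\{x\in\R_+^N\mid x(S)\le f(S)\ (S\subseteq N)\}$. If $f$ is integer-valued, $P(f)\cap\Z^N$ is an \emph{integer polymatroid}. Maximal elements are called \emph{bases}. See \cite{Ed,Fu,S03} for standard facts.

\section{Our Model}
Let $N=\{1,\dots,n\}$ be the set of buyers. An \emph{environment} is a nonempty compact set $X\subseteq\R_+^N$ of feasible allocations. Let $F>0$ be an upper bound on $x(N)$ for $x\in X$. Buyer $i$ has a private value $v_i>0$ per unit and a public budget $B_i>0$.

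An \emph{outcome} is a pair $(x,p)\in X\times\R^N$ with $p\le B$. It gives utility $u_i=v_ix_i-p_i$ to buyer $i$, and $p(N)$ to the seller. It is \emph{Pareto optimal} if no outcome is weakly better for all buyers and the seller, and strictly better for one of them.

For fixed $X$ and $B$, a \emph{mechanism} maps each profile $v\in\R_{++}^N$ to an outcome $(x(v),p(v))$. It is \emph{desirable} if the following hold for all $v$, $i$, and $t>0$:
\begin{itemize}
\item[] IC: $u_i(v)\ge v_ix_i(t,v_{-i})-p_i(t,v_{-i})$;\qquad IR: $u_i(v)\ge0$;\qquad NPT: $p_i(v)\ge0$;
\item[] PO: $(x(v),p(v))$ is Pareto optimal at $v$.
\end{itemize}
As in \cite{DLN}, NPT serves to exclude lump-sum subsidies.

\begin{lemma}[Myerson \cite{My}]\label{myerson}
A mechanism satisfies IC, IR, and NPT if and only if each $x_i$ is nondecreasing in $v_i$ and $u_i(v)=\int_0^{v_i}x_i(t,v_{-i})\,dt$.
\end{lemma}

\begin{lemma}\label{po}
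Let $(x,p)$ be an outcome, and define the \emph{cap} of buyer $i$ by $d_i:=(B_i+u_i)/v_i$.
\begin{itemize}
\item[(i)] If $(x,p)$ is Pareto optimal, then $x$ maximizes $v\cdot z$ over $\{z\in X\mid z\le d\}$.
\item[(ii)] Suppose that $x$ maximizes $w\cdot z$ over $X$, where $0<w_i\le v_i$, and $w_i=v_i$ unless $p_i=B_i$. Then $(x,p)$ is Pareto optimal.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The inequality $p\le B$ means $x\le d$. For $z\in X$ with $z\le d$, the payments $v_iz_i-u_i$ respect the budgets and preserve the utilities of the buyers. They change the revenue by $v\cdot(z-x)$, which therefore cannot be positive.

(ii) Let $(x',p')$ be an outcome with utilities $u'$, and put $\lambda_i:=w_i/v_i\in(0,1]$. If $\lambda_i<1$, then $p'_i\le p_i$. Hence
\[
0\ge w\cdot(x'-x)=\sum_i\lambda_i(u'_i-u_i)+\sum_i\lambda_i(p'_i-p_i)\ge\sum_i\lambda_i(u'_i-u_i)+p'(N)-p(N),
\]
and $(x',p')$ is not a Pareto improvement.
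\end{proof}

\section{Polyhedral Clinching Auctions}
In this section, we describe the two mechanisms that we will characterize. Put $f^\#(S):=f(N)-f(N\setminus S)$. This function is supermodular.

\subsection{Indivisible Goods}
Let $X=P(f)\cap\Z^N$. The auction of Hirai and Sato \cite[Algorithms 1 and 2]{HS} raises a price clock $c$ from zero. Each buyer $h$ has an integer demand and a remaining budget $R_h$, initially $B_h$. Two kinds of events are processed, one at a time.
\begin{itemize}
\item[(E1)] The clock equals $v_h$. The demand of $h$ is set to zero.
\item[(E2)] The clock equals $R_h/k$, where $k\ge1$ is the demand of $h$. This demand is lowered by one.
\end{itemize}
After each event, every buyer $i$ \emph{clinches} an integer number $\delta_i\ge0$ of units, at most her demand, and pays $c\delta_i$. We need only the following facts about this rule.

\begin{theorem}[Hirai and Sato \cite{HS}]\label{hs}
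The auction is desirable. The values affect the run only through the events (E1). After an event (E2) of buyer $h$, it holds $\delta_h=0$.
\end{theorem}

See Theorems 3.4, 3.6, and 5.1 of \cite{HS} for the first claim, and Lemmas 3.1 and 3.8 (iv), (v) for the last. That paper assumes $f^\#(\{i\})=0$ for all $i$. In general, we first give $f^\#(\{i\})$ units to each buyer $i$ for free, and run the auction for $f(S)-\sum_{i\in S}f^\#(\{i\})$. This only translates the set of bases, so Theorem~\ref{hs} remains valid.

We call $(B,v)$ \emph{generic} if its $2n$ entries are linearly independent over $\Q$. Almost every $(B,v)$ is generic.

\begin{lemma}\label{indep}
If $(B,v)$ is generic, then $(R,v)$ is generic throughout the auction.
\end{lemma}
\begin{proof}
An event replaces each $R_i$ by $R_i-\delta_ic$. The price $c$ is a rational multiple of an entry of $(R,v)$ that does not change: it is $v_h$ in (E1), and it is $R_h/k$ with $\delta_h=0$ in (E2). Thus $(R,v)$ undergoes an invertible rational linear map.
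\end{proof}

\subsection{Divisible Goods}
Let $X=P(f)$. Goel et al.\ \cite{GMP} raise prices in small steps. Since our values are arbitrary reals, we state their clinching rule with a continuous clock and verify its properties.

The state is a vector $D$, where $D_i$ is the amount clinched by $i$ plus her remaining demand. Define
\[
\sigma(S):=D(S)-f^\#(S),\qquad m_i:=\min_{S\ni i}\sigma(S),\qquad
\xi_i:=D_i-m_i=\max_{S\ni i}\{f^\#(S)-D(S\setminus\{i\})\}.
\]
Then $\xi_i=f(N)-\max\{z(N\setminus\{i\})\mid z\in P(f),\ z\le D\}$ is the amount that the other buyers cannot absorb. It is the amount clinched by $i$. The auction runs as follows.
\begin{itemize}
\item For $c<\min_h\min(v_h,B_h/F)$, set $D_i=f^\#(\{i\})+B_i/c$. Here $\xi_i=f^\#(\{i\})$.
\item While $c<v_i$, buyer $i$ is \emph{active}, and $D_i$ follows $c\,D_i'(c)=-m_i$. This system is Lipschitz in $D$, and the initial formula satisfies it.
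\item At $c=v_i$, buyer $i$ \emph{drops}, with ties processed in the order of the indices. She receives $x_i:=\xi_i$ and pays $p_i:=B_i-v_im_i$. Then $D_i$ is lowered to $x_i$ and frozen.
\end{itemize}

\begin{proposition}[cf.\ Goel et al.\ \cite{GMP}]\label{gmp}
The auction is desirable. During the run, $D$ is nonincreasing, $\xi$ is nondecreasing, and $cD_i(c)=B_i+\int_0^c\xi_i$ for every active buyer $i$.
\end{proposition}
\begin{proof}
Initially, $\sigma(S)>0$ for $S\ne\emptyset$. Between drops, $c\,\sigma(S)'\ge-k\,\sigma(S)$, where $k$ is the number of active buyers in $S$. A drop of $i\in S$ lowers $\sigma(S)$ by $m_i\le\sigma(S)$. Hence $\sigma\ge0$ throughout. It follows that $m_i\ge0$, $p_i\le B_i$, $D$ is nonincreasing, and $\xi$ is nondecreasing. The integral formula follows from $(cD_i)'=\xi_i$.

That formula gives $v_ix_i-p_i=\int_0^{v_i}\xi_i$. The run before the drop of $i$ does not depend on $v_i$. Thus Lemma~\ref{myerson} yields IC, IR, and NPT.

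Call $S$ \emph{tight} if $\sigma(S)=0$. Tight sets remain tight. They are closed under union, since $\sigma$ is submodular and nonnegative. Each buyer is in a tight set after her drop. At the end, $D=x$ and $N$ is tight, so $\sigma\ge0$ says that $x$ is a base of $P(f)$.

Let $w_i\in(0,v_i]$ be the price at which $i$ first belongs to a tight set. If $w_i<v_i$, then $p_i=B_i$. For every $c$, the set $\{i\mid w_i\le c\}$ is tight, so its complement $T_c$ satisfies $x(T_c)=f(T_c)$. Hence $x$ maximizes $w\cdot z=\int_0^\infty z(T_c)\,dc$ over $P(f)$. Lemma~\ref{po} (ii) gives PO.
\end{proof}

\section{Uniqueness}
In this section, we show that there are no other desirable mechanisms.

\begin{theorem}[Indivisible goods]\label{uniq-int}
Let $X$ be an integer polymatroid. Whenever $(B,v)$ is generic, every desirable mechanism has the same allocation and payments as the auction of Section~3.1.
\end{theorem}

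Genericity cannot simply be dropped. Consider one item and two buyers with $B_1=B_2=1$. When both values exceed $1$, the auction sells the item at price $1$, and the winner depends on which event (E2) is processed first. Both choices are desirable.

For a polytope $X=\{z\mid Az\le b\}$, call a profile $v$ \emph{regular} if it is orthogonal to no edge of any polytope $\{z\in X\mid z\le d\}$, $d\in\R^N$. Each such edge spans the kernel of some rows of $A$ and of the identity matrix. Hence the profiles that are not regular lie on finitely many hyperplanes. If $v$ is regular, then so is $(t,v_{-i})$ for all but finitely many $t$.

\begin{theorem}[Divisible goods]\label{uniq-div}
Let $X\subseteq\R_+^N$ be any polytope, and let $B$ be arbitrary. Any two desirable mechanisms have the same allocation and payments at every regular profile. In particular, if $X$ is a polymatroid, every desirable mechanism agrees with the auction of Section~3.2 whenever the values are distinct.
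\end{theorem}

\subsection{Proof of Theorem \ref{uniq-int}}
Fix $B$, and call $v$ generic if $(B,v)$ is. If $v$ is generic, then its entries are distinct, and $(t,v_{-i})$ is generic for all but countably many $t$. Let $(x,p)$ be the clinching auction, let $(x',p')$ be any desirable mechanism, and put $\Delta_i(v):=|u_i(v)-u'_i(v)|$. We use two lemmas.

\begin{lemma}\label{top}
Let $(y,q)$ and $(y',q')$ be Pareto optimal outcomes at a profile $v$ with distinct values, where $y\ne y'$. Let $j$ be the buyer of the highest value with $y_j\ne y'_j$, and suppose that $y_j<y'_j$.
\begin{itemize}
\item[(i)] There is a buyer $h$ with $B_j-q_j<v_h<v_j$.
\item[(ii)] The difference $\Delta:=(v_jy'_j-q'_j)-(v_jy_j-q_j)$ is positive. Both $B_j-q_j$ and $B_j-q'_j$ are within distance $\Delta$ of the set $\{0,v_j\}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Descent]\label{descent}
Let $v$ be generic, $\Delta_i(v)>0$, and $\varepsilon>0$. There are a generic profile $\hat v=(t,v_{-i})$ with $t<v_i$ and a buyer $j\ne i$ such that:
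\begin{itemize}
\item[(i)] $\hat v_j>\hat v_i$;
\item[(ii)] $\Delta_i(v)\le F(v_i-t+\varepsilon)$;
\item[(iii)] $\Delta_j(\hat v)>0$, and $B_j-p_j(\hat v)$ is within distance $\Delta_j(\hat v)$ of $\{0,\hat v_j\}$.
\end{itemize}
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{uniq-int}]
It suffices to show that $\Delta_i(v)=0$ for all $i$ and all generic $v$. Indeed, the allocations then agree by Lemma~\ref{top} (ii), and hence so do the payments.

Suppose that $\Delta_{i_0}(v^0)>0$ for a generic $v^0$. For $m=0,1,\dots$, apply Lemma~\ref{descent} to $(v^m,i_m)$ with $\varepsilon=2^{-m}$ to obtain $(v^{m+1},i_{m+1})$. The profiles decrease coordinatewise to a limit $v^*\ge0$. By (ii),
\begin{equation}\label{vanish}
\Delta_{i_m}(v^m)\le F\bigl(v^m_{i_m}-v^{m+1}_{i_m}+2^{-m}\bigr)\longrightarrow0.
\end{equation}
Let $I$ be the set of buyers that occur infinitely often as $i_m$. Since $i_{m+1}\ne i_m$, we have $|I|\ge2$. After discarding finitely many terms, we may assume that the values outside $I$ never change.

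By (i), $v^{m+1}_{i_{m+1}}>v^{m+1}_{i_m}$, and thus $v^*_{i_{m+1}}\ge v^*_{i_m}$ for all large $m$. The sequence $v^*_{i_m}$ takes finitely many values, so it is eventually equal to a constant $c$. Therefore $v^m_j>v^*_j=c$ for all $j\in I$ and all $m$.

The run of the clinching auction at prices below $c$ is thus the same for all profiles $v^m$. Let $R$ be the vector of remaining budgets after this part of the run. After that, a buyer $j\in I$ clinches at most $F$ units, each at a price in $[c,v^m_j]$. Hence the distance from
\[
R_j-\bigl(B_j-p_j(v^m)\bigr)
\]
to the closed set $c\Z$ tends to zero. Along the indices $m$ with $i_m=j$, the distance from $B_j-p_j(v^m)$ to $\{0,c\}$ also tends to zero, by (iii) and \eqref{vanish}. Thus $R_j\in c\Z$ for every $j\in I$. Since $|I|\ge2$, the entries of $R$ are linearly dependent over $\Q$. This contradicts Lemma~\ref{indep}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
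(i) By Pareto optimality, $y$ and $y'$ are bases. By the exchange property of integer bases, there is a buyer $h$ with $y_h>y'_h$ and $y+e_j-e_h\in X$. The choice of $j$ gives $v_h<v_j$. If $B_j-q_j\ge v_h$, then $j$ can buy one unit from $h$ at price $v_h$, which is a Pareto improvement.

(ii) Since $y'_j\ge y_j+1$, we have
\[
\Delta\ge\bigl(v_j-(B_j-q_j)\bigr)+(B_j-q'_j).
\]
The first term is positive by (i), and the second is nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{descent}]
The functions $x_i(\cdot,v_{-i})$ and $x'_i(\cdot,v_{-i})$ are monotone, bounded, and integer-valued. Thus they have finitely many jumps. Their integrals over $(0,v_i)$ differ. Let $a\in[0,v_i)$ be the left endpoint of the first open interval on which they are constant and different.

Choose $t<\min(v_i,a+\varepsilon)$ in this interval so that $\hat v=(t,v_{-i})$ is generic and no $v_h$ with $h\ne i$ lies in $(a,t]$. The two integrals over $(0,a)$ are equal. By Lemma~\ref{myerson}, this gives (ii), and also
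\begin{equation}\label{jump}
p'_i(\hat v)-p_i(\hat v)=a\bigl(x'_i(\hat v)-x_i(\hat v)\bigr).
\end{equation}

Let $j$ be the buyer of the highest value whose two allocations differ at $\hat v$. Suppose that $j=i$, and consider the mechanism that gives $i$ fewer units. By Lemma~\ref{top} (i), it leaves her a remaining budget below some value $v_h<t$, and $v_h\le a$ by the choice of $t$. By \eqref{jump}, the other mechanism charges her at least $a$ more, which exceeds her budget. Hence $j\ne i$, and (i) follows. Lemma~\ref{top} (ii) gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{uniq-div}}
For use in Section~5, we allow some values to be fixed. Given a regular profile $\bar v$ and a nonempty set $S\subseteq N$, let
\[
V:=\{v\mid 0<v_i\le\bar v_i\ (i\in S),\ \ v_i=\bar v_i\ (i\notin S)\}.
\]
Consider a map $y:V\to X$ such that $y_i$ is nondecreasing in $v_i$ for $i\in S$, and put $u^y_i(v):=\int_0^{v_i}y_i(t,v_{-i})\,dt$. We call $y$ \emph{consistent} if, for every $v\in V$, the vector $y(v)$ is an optimal solution of
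\begin{equation}\label{lp}
\text{maximize}\ \ v\cdot z\qquad\text{subject to}\ \ z\in X,\quad v_iz_i\le B_i+u^y_i(v)\ \ (i\in S).
\end{equation}

\begin{proposition}\label{picard}
Any two consistent maps agree at all regular profiles of $V$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{uniq-div}]
Take $S=N$. By Lemmas~\ref{myerson} and~\ref{po} (i), the allocation rule of a desirable mechanism is consistent. Thus two such rules agree at all regular profiles. By Lemma~\ref{myerson}, so do the payments. If $X$ is a polymatroid, then so is $\{z\in X\mid z\le d\}$ for $d\ge0$. Its edges are parallel to vectors $e_i$ or $e_i-e_j$, so all profiles with distinct values are regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{picard}]
We use the sensitivity theorem for linear programs \cite[Theorem 10.5]{S86}. It says that for each matrix $M$ there is a constant $L_0$ with the following property. If $\max\{v\cdot z\mid Mz\le b'\}$ and $\max\{v\cdot z\mid Mz\le b''\}$ are finite, then each optimal solution of the first is within $\ell_\infty$-distance $L_0\|b'-b''\|_\infty$ of an optimal solution of the second.

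Let $y$ and $y'$ be consistent, and put $\Delta(v):=\max_{i\in S}|u^y_i(v)-u^{y'}_i(v)|$. The constraint of $i$ in \eqref{lp} can be written as
\[
z_i\le\min\{F,\ (B_i+u^y_i(v))/v_i\}.
\]
If $v_i\le B_i/F$, the right-hand side is $F$ for both maps. Otherwise, the two right-hand sides differ by at most $(F/B_i)\Delta(v)$. At a regular profile, the optimal solution of \eqref{lp} is unique. Hence there is a constant $L>0$ such that
\begin{equation}\label{lip}
\|y(v)-y'(v)\|_\infty\le L\,\Delta(v)\qquad\text{for all regular }v\in V.
\end{equation}
Let $\mu$ be the supremum of $e^{-2Lv(S)}\Delta(v)$ over the regular $v\in V$. It is finite. For regular $v$ and $i\in S$, almost every $(t,v_{-i})$ is regular, and so
\[
|u^y_i(v)-u^{y'}_i(v)|\le\int_0^{v_i}L\mu\,e^{2L(v(S)-v_i+t)}\,dt\le\frac{\mu}{2}\,e^{2Lv(S)}.
\]
Thus $\mu\le\mu/2$, that is, $\mu=0$. Now \eqref{lip} gives the claim.
\end{proof}

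We record two consequences. The first lets us compute the outcome of an unknown mechanism by guessing it.

\begin{corollary}\label{verify}
Let $\bar v$, $S$, and $V$ be as above, with $B_i\ge F\bar v_i$ for $i\notin S$. Let $y:V\to X$ be a map such that $y_i$ is nondecreasing in $v_i$ for $i\in S$. Suppose that for every $v\in V$:
\begin{itemize}
\item[(i)] the payments $\pi_i:=v_iy_i(v)-u_i^y(v)$ satisfy $\pi_i\le B_i$ for $i\in S$;
\item[(ii)] $y(v)$ maximizes $w\cdot z$ over $X$ for some $w\le v$, where $w_i=v_i$ unless $i\in S$ and $\pi_i=B_i$.
\end{itemize}
Then every desirable mechanism allocates $y(\bar v)$ at $\bar v$.
\end{corollary}
\begin{proof}
The caps outside $S$ are at least $F$, so a desirable allocation rule is consistent on $V$. By (i), $y(v)$ is feasible in \eqref{lp}. Every feasible $z$ satisfies $z_i\le y_i(v)$ whenever $w_i<v_i$. Hence $v\cdot z=w\cdot z+(v-w)\cdot z\le v\cdot y(v)$, and $y$ is consistent as well.
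\end{proof}

For the second, suppose that the seller chooses a lottery over a finite set $O$ of alternatives. Buyer $i$ is risk neutral and has a private valuation $\nu_i:O\to\R_+$, taken from a domain closed under positive scaling. Desirable mechanisms are defined as before.

\begin{corollary}\label{multi}
Fix any valuations $(\nu_i)_{i\in N}$. For all $t\in\R_{++}^N$ outside finitely many hyperplanes, all desirable mechanisms give each buyer the same expected value and the same payment at $(t_i\nu_i)_{i\in N}$.
\end{corollary}
\begin{proof}
On these profiles, a desirable mechanism induces a desirable mechanism with values $t$ for the polytope $X=\operatorname{conv}\{(\nu_i(o))_{i\in N}\mid o\in O\}$.
\end{proof}

\section{Maximality of Polymatroids}
In this section, we determine the supply constraints under which a desirable mechanism is guaranteed to exist.

Let $G$ be a finite set of goods. A \emph{supply set} $\Omega$ is a nonempty down-closed polytope in $\R_+^G$ in the divisible case, and a nonempty finite down-closed subset of $\Z_+^G$ in the indivisible case. A \emph{market over $\Omega$} has the goods $G$, finitely many additional \emph{ordinary goods} with fixed integer stocks, and finitely many buyers with public budgets. As in \cite{FLSS}, each buyer has a public \emph{interest set} of goods. She receives only goods in this set, and $x_i$ is her total number of units. An assignment is feasible if the quantities of the goods in $G$ form a vector of $\Omega$ and no stock is exceeded. This defines the environment $X$.

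\begin{theorem}\label{max}
Every market over $\Omega$ has a desirable mechanism if and only if $\Omega$ is a polymatroid (in the indivisible case, an integer polymatroid).
\end{theorem}

If $\Omega$ is an (integer) polymatroid, then so is $X$, by Rado's theorem for polymatroids \cite{Mc}. Its rank function maps $S$ to the largest total supply of the goods that interest some buyer of $S$. Thus the ``if'' part follows from Section~3. We prove the ``only if'' part in Sections~5.1 and~5.2. Both proofs use the following known converse of the greedy algorithm.

\begin{lemma}[cf.\ Edmonds \cite{Ed}]\label{greedy}
Let $\Pi\subseteq\R^G_+$ be a down-closed polytope. Suppose that for each ordering $\tau$ of $G$, a single point $z^\tau\in\Pi$ maximizes $w\cdot z$ for all $w\ge0$ that are nonincreasing along $\tau$. Then $\Pi$ is a polymatroid, and it is the down-closed convex hull of the points $z^\tau$.
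\end{lemma}
\begin{proof}
Put $f(S):=\max_{z\in\Pi}z(S)$. Then $z^\tau(S)=f(S)$ for every prefix $S$ of $\tau$. If $S\cap T$ and $S\cup T$ are prefixes of $\tau$, then
\[
f(S\cap T)+f(S\cup T)=z^\tau(S)+z^\tau(T)\le f(S)+f(T).
\]
Thus $f$ is monotone and submodular, and $\Pi\subseteq P(f)$. The points $z^\tau$ are the greedy vertices of $P(f)$, and their down-closed convex hull is $P(f)$.
\end{proof}

\subsection{Indivisible Goods}
For $r\in\R_{++}^G$, let $\Omega_r$ be the set of vectors of $\Omega$ that lie below some maximizer of $r\cdot z$ over $\Omega$.

\begin{lemma}\label{obstruction}
If $\Omega$ is not an integer polymatroid, there are $r\in\R_{++}^G$, $y\in\Z_+^G$, and goods $\alpha,\beta,\gamma$ with
\begin{equation}\label{triple}
y+e_\alpha,\ \ y+e_\beta+e_\gamma\in\Omega_r,\qquad y+e_\alpha+e_\beta,\ \ y+e_\alpha+e_\gamma\notin\Omega_r.
\end{equation}
Here $\alpha\notin\{\beta,\gamma\}$, but possibly $\beta=\gamma$.
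\end{lemma}

\begin{proof}[Proof of Theorem \ref{max} for indivisible goods]
Take $r,y,\alpha,\beta,\gamma$ as in Lemma~\ref{obstruction}. By symmetry, assume $r_\gamma\le r_\beta$. Put $\kappa:=\max_{z\in\Omega}z(G)$ and $\rho:=\max_{z\in\Omega}r\cdot z$. Add one ordinary good $o$ with stock $\kappa$, and put $r_o:=r_\gamma$. Choose positive numbers $\eta$, $\varepsilon$, $\theta$ in this order, each sufficiently small given the previous ones. The buyers are as follows.
\begin{center}
\begin{tabular}{lllll}
\hline
Buyer & Interest set & Value & Budget & Quota\\\hline
rival of $g\in G\setminus\{\gamma\}$ & $\{g\}$ & $r_g$ & large & \\
$i$, the rival of $\gamma$ & $\{\gamma,o\}$ & $r_\gamma+\theta$ & large & \\
holder of $g\in G$ & $\{g\}$ & $r_g+\eta$ & $r_g(y_g+\frac12)$ & $y_g$\\
$k$ & $\{\alpha\}$ & $r_\alpha+\varepsilon$ & $\frac32r_\alpha$ & $1$\\
$j$ & $\{\beta,o\}$ & $t$ & $B_j$ & \\\hline
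\end{tabular}
\end{center}
A large budget is one exceeding $2\kappa(1+\max_g r_g)$, so the cap of a rival never binds. The quotas are used only in the analysis, and $B_j$ is fixed in Step~4. Suppose that a desirable mechanism exists.

\emph{Step 1: The quotas act as caps.} Let $h$ be a holder or $k$, and let $g$ be her good. If she reports a value below $r_g$, she receives nothing. Otherwise, moving a unit to the rival of $g$ would contradict Lemma~\ref{po} (i). Hence $0\le u_h\le\kappa\eta$ at her true value, for every $t$. For small $\eta$, her cap $(B_h+u_h)/v_h$ therefore lies strictly between her quota and her quota plus one. So an allocation respects the caps of all buyers other than $j$ if and only if it respects the quotas.

\emph{Step 2: Buyer $j$ pays her externality.} For each feasible quantity $q$, let $W(q)$ be the maximum of $\sum_{h\ne j}v_hz_h$ over the allocations $z\in X$ that respect the quotas and have $z_j=q$. Put $C(q):=W(0)-W(q)\ge0$.

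Take an allocation $z$ attaining $W(q)$. Charge $v_hz_h-u_h$ to each $h\ne j$, and $\min(tq-u_j,B_j)$ to $j$. This respects the budgets and hurts no buyer, so by PO it does not raise the revenue. With $q=x_j(t)$, this shows that the allocation of the mechanism attains $W(x_j(t))$. With general $q$, it then shows that
\begin{equation}\label{ext}
p_j(t)-C(x_j(t))=\max_q\bigl\{\min(tq-u_j(t),B_j)-C(q)\bigr\}.
\end{equation}
By IC, $p_j(t)$ is determined by $x_j(t)$, so the left-hand side takes finitely many values. The right-hand side is continuous in $t$ and tends to $0$ as $t\to0$. Thus both sides vanish, and $C(x_j)=p_j\le B_j$.

If $C(q)<B_j$, then \eqref{ext} gives $tq-u_j\le C(q)$, and so $t(q-x_j)<B_j$. Consequently, if $t>B_j$ and no $C(q)$ equals $B_j$, then $x_j$ is the largest $q$ with $C(q)<B_j$.

\emph{Step 3: The function $C$.} Call $r_g$ the \emph{base price} of a unit of $g$. We have
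\[
\sum_{h\ne j}v_hz_h=A+\eta H+\varepsilon z_k+\theta z_i,
\]
where $A$ is the total base price of the units given to buyers other than $j$, and $H$ is the number of units given to holders. Since $X$ is finite, $W(q)$ is attained exactly when $(A,H,z_k,z_i)$ is lexicographically largest.

Let $q\le\kappa$. The units of $j$ have total base price at least $qr_\gamma$, so $A\le\rho+(\kappa-q)r_\gamma$. Equality requires that $o$ is sold out and that the quantities sold of $G$ form a maximizer for $r$. Since $y+e_\alpha\in\Omega_r$, equality is attainable together with $H=y(G)$ and $z_k=1$. In that case, by \eqref{triple}, the holders take all units of $\beta$ and $\gamma$, and $i$ and $j$ share $o$. The optimum is therefore
\[
\bigl(\rho+(\kappa-q)r_\gamma,\ y(G),\ 1,\ \kappa-q\bigr).
\]

Let $q=\kappa+1$. Then $j$ has a unit of $\beta$, so $A\le\rho-r_\beta$, and equality again requires a maximizer for $r$. Since $y+e_\beta+e_\gamma\in\Omega_r$, equality is attainable together with $H=y(G)$ and $z_i\ge1$. It is not attainable with $H=y(G)$ and $z_k=1$, since $y+e_\alpha+e_\beta\notin\Omega_r$. At most $2\kappa$ units are sold in total. The optimum is therefore
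\[
\bigl(\rho-r_\beta,\ y(G),\ 0,\ m\bigr)\qquad\text{for some }1\le m<\kappa.
\]

Finally, if $q\ge\kappa+2$, then $A\le\rho-2r_\beta$. In summary,
\begin{align*}
C(\kappa)&=\kappa(r_\gamma+\theta),\\
C(\kappa+1)&=\kappa r_\gamma+r_\beta+\varepsilon+(\kappa-m)\theta,\\
C(q)&\ge\kappa r_\gamma+2r_\beta-O(\eta)\qquad(q\ge\kappa+2).
\end{align*}

\emph{Step 4: A contradiction.} Take two small numbers $\theta_0<\theta_1$. Fix $B_j$ strictly between the two corresponding values of $C(\kappa+1)$, and fix $t>B_j$. For $\theta=\theta_0$, we obtain $x_j=\kappa+1$ and $x_i=m\ge1$. For $\theta=\theta_1$, we obtain $x_j=\kappa$ and $x_i=0$. Thus $x_i$ decreases when $v_i$ increases, contradicting Lemma~\ref{myerson}.
\end{proof}

The argument tolerates small perturbations of all budgets, so the impossibility is not caused by ties.

\begin{proof}[Proof of Lemma \ref{obstruction}]
Suppose that no such data exist. We first show that every $\Omega_r$ is an integer polymatroid. Replace each good by $\max_{z\in\Omega}z(G)$ copies. Call a set of copies independent if its vector of counts lies in $\Omega_r$. The failure of \eqref{triple} implies that if $I$ and $J$ are independent, $|I\setminus J|=1$, and $|J\setminus I|=2$, then $I$ can be extended by an element of $J\setminus I$. This local axiom characterizes matroids among down-closed families \cite[Theorem 39.1]{S03}. By Rado's theorem, the count vectors of the independent sets form an integer polymatroid.

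The bases of $\Omega_r$ are the maximizers of $r\cdot z$ over $\Omega$. If there are two of them, then by the exchange property some two differ by $e_g-e_h$, and so $r_g=r_h$. Hence the maximizer is unique, and therefore constant, on each open cone of positive vectors with a fixed strict ordering.

By Lemma~\ref{greedy}, $\operatorname{conv}\Omega$ is a polymatroid and is the down-closed convex hull of these maximizers $z^\tau$. They all belong to the integer polymatroid $\Omega_{\mathbf 1}$, where $\mathbf 1$ is the all-one vector. Thus $\Omega_{\mathbf 1}$ contains every integer point of $\operatorname{conv}\Omega$, and $\Omega=\Omega_{\mathbf 1}$ is an integer polymatroid.
\end{proof}

\subsection{Divisible Goods}
Let $K$ be the countable field generated by the coordinates of the vertices of $\Omega$. Call a positive vector \emph{free} if its entries are linearly independent over $K$. A free vector $w$ has a unique maximizer $z^*(w)$ in $\Omega$. The environments constructed below have vertices over $K$, so free profiles are regular for them.

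\begin{lemma}\label{lower}
If $\Omega$ is not a polymatroid, there are free vectors $w$ and $(t,w_{-j})$ and a good $i$ such that $t<w_j<w_i$ and $z_i^*(t,w_{-j})\ne z_i^*(w)$.
\end{lemma}
\begin{proof}
Suppose not. Let $w$ be free, and number the goods so that $w_1>w_2>\cdots$. Fix $m$. We can lower the entries after $w_m$ one at a time to arbitrarily small numbers, keeping the vector free, without changing $z_1^*,\dots,z_m^*$. Hence $z^*(w)$ maximizes $\sum_{g\le m}w_gz_g$ over $\Omega$. As this holds for all $m$, the point $z^*(w)$ is the lexicographic maximum of $\Omega$, and it depends only on the ordering. Free vectors are dense, so Lemma~\ref{greedy} shows that $\Omega$ is a polymatroid.
\end{proof}

Fix $i$, $j$, and $w_{-j}$ as in Lemma~\ref{lower}, and put $r_0:=w_i$. We will replace $w_i$ by a variable $r\ge r_0$ close to $r_0$.

Consider a polytope in $\R^G$ with vertices over $K$. As $t$ increases from $0$, the maximizer of $(t,w_{-j})\cdot z$ runs through vertices $z^0,z^1,\dots$, which we call the \emph{path}. It moves from $z^{s-1}$ to $z^s$ at a breakpoint $t_s>0$, and $z^s_j>z^{s-1}_j$. After the last vertex, the next breakpoint is $\infty$. If buyer $j$ is served along the path, her payment at $z^s$ according to Lemma~\ref{myerson} is
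\begin{equation}\label{vcg}
C_s(r):=\sum_{l=1}^{s}t_l(z_j^l-z_j^{l-1})=\sum_{g\ne j}w_g(z_g^0-z_g^s),\qquad\text{so that}\qquad C_s'(r)=z_i^0-z_i^s.
\end{equation}
The path does not depend on $r$ near $r_0$, and the breakpoints vary continuously. Indeed, the path is determined by the signs of finitely many $K$-linear forms in $w_{-j}$, each of which is either identically zero or nonzero at $r_0$.

\begin{proof}[Proof of Theorem \ref{max} for divisible goods]
For each $g\in G$, introduce a buyer $g$ interested in $g$. For $g\ne j$, she has value $w_g$ and a budget large enough for Corollary~\ref{verify}. Let $(z^l)$ be the path of $\Omega$, and let $s$ be the first index with $z_i^s\ne z_i^0$. By Lemma~\ref{lower}, $t_s<r_0$.

In each case below, we find two profiles that differ only in $v_i\in\{r_0,r_1\}$, where $r_1>r_0$, such that any desirable mechanism gives $i$ less at $r_1$. This contradicts Lemma~\ref{myerson}. The values to be chosen range over open intervals, so we can make both profiles free.

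\medskip
\emph{Case 1: $z_i^s>z_i^0$.} Add one unit of an ordinary good that interests $i$ and $j$. Let $(x^l)$ be the path of the resulting environment $X$. In this case, $t_l$ and $C_l$ refer to this path.

For $t<r$, it is the path of $\Omega$ shifted by $e_i$, so the first change of $x_i$ is an increase. There is a breakpoint at $t=r$, where the new unit passes to $j$. By freeness, the step there is a positive multiple of $e_j-e_i$. Hence there is a first index $q$ with $x_i^{q+1}<x_i^q$, and it satisfies $x_i^q>x_i^0$.

Set $B_j:=C_q(r_0)>0$. By \eqref{vcg}, $C_q$ is strictly decreasing. Thus
\[
\lambda(r):=\frac{B_j-C_q(r)}{C_{q+1}(r)-C_q(r)}
\]
is $0$ at $r_0$, and lies in $(0,1)$ for $r_1$ slightly larger. Let $y(t)$ follow the path for $t<t_{q+1}$, and put $y(t):=x^q+\lambda(r)(x^{q+1}-x^q)$ for $t\ge t_{q+1}$.

The payment of $j$ is at most $B_j$, with equality for $t\ge t_{q+1}$. Moreover, $y(t)$ is a maximizer for the weights $(\min(t,t_{q+1}),w_{-j})$. Corollary~\ref{verify} with $S=\{j\}$ shows that, for a large $v_j$, buyer $i$ receives $x_i^q+\lambda(r)(x_i^{q+1}-x_i^q)$. This is smaller at $r_1$ than at $r_0$.

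\medskip
\emph{Case 2: $z_i^s<z_i^0$.} Add a buyer $\ell$ and two ordinary goods of stock one. The good $o$ interests $j$ and $\ell$, and the good $o'$ interests $\ell$ and $i$. The idea is that a higher value of $i$ leaves $j$ with less money. Then $\ell$ obtains $o$ more cheaply, and uses the savings to take part of $o'$ from $i$.

Choose $t_s<b_0<\bar t<\min(t_{s+1},r_0)$ and $\bar q>r_0$, and define
\[
B_j:=C_s(r_0)+b_0,\quad b:=B_j-C_s(r),\quad T_r(t):=\int_0^t\min(1,b/q)\,dq,\quad B_\ell:=T_{r_0}(\bar t).
\]
Take $r_1>r_0$ so close to $r_0$ that $t_s<b<\bar t<t_{s+1}$ and $r<\bar q$ for $r\in\{r_0,r_1\}$. By \eqref{vcg}, $b$ is strictly decreasing in $r$. Hence
\begin{equation}\label{saving}
T_{r_1}(\bar t)<T_{r_0}(\bar t)=B_\ell\le\bar t<r_0.
\end{equation}
For $v_j=t\le\bar t$ and $v_\ell=q\le\bar q$, define $y(t,q)$ as follows.
\begin{itemize}
\item The goods of $G$ are allocated according to the path of $\Omega$ at $t$.
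\item Buyer $j$ receives $\min(1,b/q)$ units of $o$ if $q\le t$, and none otherwise. Buyer $\ell$ receives the rest.
\item Buyer $\ell$ receives $(B_\ell-T_r(t))/r\in[0,1]$ units of $o'$ if $q>r$, and none otherwise. Buyer $i$ receives the rest.
\end{itemize}
Then $y_j$ is nondecreasing in $t$, and $y_\ell$ is nondecreasing in $q$. We check the conditions of Corollary~\ref{verify} for $S=\{j,\ell\}$.

Buyer $j$ pays at most $C_s(r)$ for the goods of $G$, with equality if $t>t_s$. She pays $\min(q,b)$ for $o$ if $q\le t$. Her total is at most $B_j$, with equality if $b<q\le t$. The payment of $\ell$ is nondecreasing in $q$. It equals $T_r(t)\le B_\ell$ for $t<q\le r$, and $B_\ell$ for $q>r$. Thus (i) holds.

For (ii), give $\ell$ the weight $\min(q,r)$. Give $j$ the weight $q$ if $b<q\le t$, and the weight $t$ otherwise. Each ordinary good is fully assigned to interested buyers of the largest weight. The allocation of $G$ is also optimal for these weights, since the path stays at $z^s$ on $[b,\bar t]$.

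Therefore, at $(\bar t,\bar q)$, buyer $i$ receives $z_i^s+1-(B_\ell-T_r(\bar t))/r$. By \eqref{saving}, this is smaller at $r_1$ than at $r_0$.
\end{proof}

\begin{corollary}\label{ads}
Consider three advertisers who value clicks, and three keywords with one divisible slot each. Each keyword interests a different pair of advertisers. Suppose that five of the six click-through rates are equal and the sixth is a different positive number. Then, for some budgets, no desirable mechanism exists.
\end{corollary}
\begin{proof}
Normalize the five equal rates to $1$. The clicks from the exceptional keyword form the supply set $\Omega=\{z\ge0\mid z_i/a_i+z_j/a_j\le1\}$, where we name the two advertisers so that their rates satisfy $a_i<a_j$. On its path, $z_i$ decreases at $t=ra_i/a_j<r$. The market is the one of Case~2.
\end{proof}

\begin{remark}
Theorem~\ref{max} concerns all markets over $\Omega$. An individual environment that is not a polymatroid may still have a desirable mechanism. For instance, one can rescale the coordinates of a polymatroid \cite{GMP}.
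\end{remark}

\section{Private Budgets}
In this section, buyers also report their budgets. A buyer who is charged more than her true budget has utility $-\infty$. By uniqueness, only one candidate mechanism has to be tested.

\begin{theorem}\label{private}
Suppose that budgets are private and goods are divisible.
\begin{itemize}
\item[(i)] For one good and two buyers, no deterministic budget-feasible mechanism satisfies IC, IR, NPT, and PO.
\item[(ii)] There is a market with two ordinary goods and three buyers in which no budget-feasible mechanism satisfies IC, IR, NPT, and PO, even if budgets cannot be overstated. This includes randomized mechanisms, with the four properties required of the expected allocation and payments.
\end{itemize}
\end{theorem}

Dobzinski et al.\ \cite{DLN} proved (i) for anonymous mechanisms. For a single good, mechanisms of the kind excluded in (ii) exist \cite{BCMX}.

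\begin{proof}
For fixed reported budgets, the expected outcome of such a mechanism is a desirable mechanism. By Theorem~\ref{uniq-div}, it agrees with the auction of Section~3.2 whenever the values are distinct. It remains to find profitable misreports in that auction.

(i) Take one unit, $v=(2,3)$, and $B=(1,1)$. We have $\xi_1=\max(0,1-D_2)$ and $\xi_2=\max(0,1-D_1)$. If buyer 1 reports the budget $2$, then $\xi_2=0$ and $D_2=1/c$ for $c<2$. Thus $\xi_1=1-1/c$ on $[1,2]$, and she pays $\ln2<1$. If she is truthful, then $D_1<1$ for $c>1$, so $\xi_2>0$ and $D_2>1/c$. Thus $\xi_1<1-1/c$ on $(1,2)$, and her utility $\int_0^2\xi_1$ is strictly smaller.

(ii) One good has stock $1$ and interests buyers 1 and 2. The other has stock $7$ and interests all three buyers. Then $f^\#(\{1,2\})=1$, $f^\#(N)=8$, and $f^\#$ vanishes on all other sets. Let $B=(\beta,7,59/2)$, where $\beta\ge1$ is close to $1$. We compute the price $c^*(\beta)$ at which buyer 1 starts to clinch, assuming that nobody has dropped.

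Put $Y:=c\,\sigma(\{1,2\})$ and $W:=c\,\sigma(N)$, and let a dot denote $c\,\frac{d}{dc}$. Then
\begin{gather*}
cm_1=\min(cD_1,Y,W),\qquad cm_2=\min(cD_2,Y,W),\qquad cm_3=\min(cD_3,W),\\
\dot Y=Y-cm_1-cm_2,\qquad\dot W=W-cm_1-cm_2-cm_3.
\end{gather*}
Until buyer $i$ starts to clinch, $cm_i=cD_i=B_i$. Afterwards, $m_i<D_i$.

Initially, $Y=\beta+7-c$ and $W=\beta+7+B_3-8c$. Buyer 3 starts to clinch at $c=(\beta+7)/8\le\beta$, and from then on $\dot W=-(\beta+7)$. Buyer 2 starts at $c=\beta$, when $Y=7$ and
\[
W=W_0(\beta):=\frac{59}{2}-(\beta+7)\ln\frac{8\beta}{\beta+7}.
\]
While $\beta\le Y\le W$, we then have $\dot Y=-\beta$ and $\dot W=-\beta-Y$. With $s:=\ln(c/\beta)$, this gives
\[
Y=7-\beta s,\qquad W-Y=W_0(\beta)-7-7s+\beta s^2/2.
\]
For $\beta=1$, we have $W-Y=(s-5)(s-9)/2$, and $Y=2>\beta$ at $s=5$. Hence this phase ends at a simple root $s_1(\beta)$ of $W-Y$, with $s_1(1)=5$. Since $W_0'(1)=-7$, implicit differentiation gives $s_1'(1)=(-7+25/2)/2=11/4$.

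Afterwards, $W-Y=c(D_3-7)$ stays nonpositive, because $D_3$ is nonincreasing. While $W\ge\beta$, we have $\dot W=-W-\beta$, so $c(W+\beta)$ is constant. Buyer 1 starts to clinch when $W$ reaches $\beta$, that is, at
\[
c^*(\beta)=\tfrac12\,e^{s_1(\beta)}\bigl(7+\beta-\beta s_1(\beta)\bigr).
\]
Indeed, $\xi_1\ge8-D_2-D_3$, and the right-hand side is zero and strictly increasing at this price. Now
\[
(\ln c^*)'(1)=\frac{11}{4}+\frac{1-5-11/4}{3}=\frac12>0.
\]
Choose a true budget $\beta>1$ with $c^*(\beta)>c^*(1)$, a value $v_1\in(c^*(1),c^*(\beta))$, and distinct values $v_2,v_3>c^*(\beta)$. Buyer 1 has utility zero when she is truthful, and positive utility when she reports the budget $1$.
\end{proof}

\section{Concluding Remarks}
We have shown that the polyhedral clinching auction is determined by IC, IR, NPT, and PO, and that polymatroids are exactly the supply constraints under which these properties can be met in every market. One consequence is that the welfare guarantees of \cite{HS} hold, at generic inputs, for every desirable mechanism. Another is that no desirable mechanism improves on the revenue or the liquid welfare of clinching at any generic input.

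We mention three open problems. The first is to describe all desirable mechanisms for indivisible goods when the budgets are not generic; one may expect that they differ only in how simultaneous events are ordered. The second is to determine the polymatroids for which no buyer gains by understating her budget. The third is whether the impossibility in Theorem~\ref{private} (ii) persists when PO is required of each realization of a randomized mechanism, rather than of its expected outcome.

\end{document}
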